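\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
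\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}

\title{Circle actions, prehomogeneous spaces\\ and smooth Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Coulomb branches of Braverman, Finkelberg and Nakajima are smooth. Consider a representation $N$ of a connected reductive group $G$. We prove that its Coulomb branch is smooth if and only if $G$ has finitely many orbits in $N/N^G$ and all stabilizers are connected. This settles a question of Nakajima: smoothness forces the Higgs branch to be trivial, and the converse holds exactly when the stabilizers are connected. In the Appendix, we give faithful representations with trivial Higgs branch and singular Coulomb branch.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group and $N$ a finite-dimensional representation of $G$. Two affine Poisson varieties are attached to the pair $(G,N)$. The {\bf Higgs branch} is the quotient $\mu^{-1}(0)/\!/G$, where $\mu:T^*N\to\fg^*$ is the moment map. It always contains $(T^*N)^G$, and we call it {\bf trivial} if it has no other points. The {\bf Coulomb branch} $X(G,N)$ is the spectrum of a convolution algebra constructed in \cite{BFN} (see Subsection~\ref{defs}). It has symplectic singularities (\cite{Be}). The symplectic leaves of the two varieties are expected to be related, and the most basic instance of this expectation is the following.

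\begin{question}[{Nakajima, \cite[Question 2.2]{Na}}]\label{question}
Does triviality of the Higgs branch imply smoothness of the Coulomb branch? Does the converse hold?
\end{question}

For unframed quivers of type $ADE$ both properties hold (\cite{Na}), and all leaves are known for quivers of finite type $ADE$ and of affine type $A$ (\cite{MW}, \cite{NT}). On the other hand, $\C^*$ acting on a line with weight $n$ has trivial Higgs branch and Coulomb branch $\C^2/(\Z/n)$, so some further hypothesis is needed. Quiver theories with trivial Higgs branch which are not discrete gaugings of free theories have been searched for in the physics literature (\cite{Zh}).

For arbitrary pairs, the strongest results we know of are due to B.~Webster (\cite{We2}, \cite{We3}). He reduces the classification of leaves to that of zero-dimensional leaves of smaller Coulomb branches. He also decides whether such a leaf exists when the natural grading is conical (the ``good'' and ``ugly'' cases). The non-conical, or ``bad'', case is left open. Since a good Coulomb branch of positive dimension is singular, the bad case is central to the smoothness problem. We solve this problem for all pairs.

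\begin{theorem}\label{intro}
The Coulomb branch $X(G,N)$ is smooth if and only if the following two conditions hold.
\begin{itemize}
\item The group $G$ has finitely many orbits in $N/N^G$. Equivalently, the Higgs branch is trivial.
\item The stabilizer of every point of $N$ is connected.
\end{itemize}
\end{theorem}

Thus the second part of Question~\ref{question} has a positive answer, and disconnected stabilizers are the only obstruction to the first part. Theorem~\ref{intro} is proved as Theorem~\ref{main}. A version with masses is Corollary~\ref{masses}.

\medskip

We test smoothness on the fixed locus of a circle action, a device applied by Kaledin and Verbitsky to resolutions of quotient singularities (\cite{KV}). Here the scheme structure of the fixed locus is essential. As in Hikita's conjecture (\cite{Hi}; see also \cite{HKW}), it is compared with an equivariant cohomology ring, in our case that of an open set of arcs in $N$. In the opposite direction, a minimal singular Coulomb branch has a point at which all Poisson brackets vanish. Explicit brackets exclude such a point for all but one family of pairs, and in that family a suitable circle has no fixed points.

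\begin{itemize}
\item Section~\ref{simple} treats the well-known abelian case, where the role of the fixed scheme is easy to see.
\item Section~\ref{prelim} collects the facts we need about Coulomb branches and about representations with finitely many orbits.
\item Section~\ref{fixed} contains two theorems on fixed points. The first draws consequences from smoothness. The second says that a fixed point in $X(G,N)$ comes from a special stabilizer in $N$.
\item Section~\ref{structure} is pure representation theory. We describe the pairs which survive the first theorem of Section~\ref{fixed}.
\item In Section~\ref{smooth} we compute the brackets and prove Theorem~\ref{intro}.
\item The Appendix (Section~\ref{appendix}) is devoted to examples.
\end{itemize}

\section{Smooth Coulomb branches -- the abelian case}\label{simple}

This section is an illustration, and the rest of the paper does not depend on it.

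\begin{prop}
Let a torus $T$ act on $N$ with non-zero weights $\chi_1,\dots,\chi_k$. Then $X(T,N)$ is smooth if and only if the $\chi_i$ form part of a basis of the character lattice.
\end{prop}

\begin{proof}
By \cite[\S4]{BFN}, the coordinate ring is a free $\C[\ft]$-module with basis $r^\lambda$ indexed by cocharacters, and
$r^\lambda r^{-\lambda}=\prod_i\chi_i^{|\chi_i(\lambda)|}$.
Splitting off the subtorus which acts trivially, we may assume that the $\chi_i$ span $\ft^*$. If they form a basis of the lattice, then $X(T,N)=\C^{2k}$.

The dual torus acts on $X(T,N)$ with fixed scheme $\Spec\C[\ft]/J$, where $J$ is generated by the products $r^\lambda r^{-\lambda}$, $\lambda\ne0$. This scheme is supported at the origin. If $X(T,N)$ is smooth, so is the fixed scheme. Hence the products of degree one span $\ft^*$. This gives $\dim T$ cocharacters $\lambda_i$ with $\chi_i(\lambda_i)=\pm1$ and $\chi_j(\lambda_i)=0$ for all $j\neq i$. So the corresponding $\chi_i$ form a basis, and there are no other weights.
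\end{proof}

\section{Coulomb branches and their local models}\label{prelim}

\subsection{General definitions}\label{defs}

Fix a maximal torus $T\subset G$ with Lie algebra $\ft$, cocharacter lattice $Y$ and Weyl group $W$. Put $\Lambda=\C[\ft]^W$, and let $\Lambda_+$ be its augmentation ideal. The letter $\alpha$ denotes roots, and $\chi$ denotes weights of $N$, counted with multiplicity. For $w\in\ft$, let $G_w$ be the centralizer of $w$ and $N^w$ its kernel in $N$. The stabilizer of a vector $x$ is $G_x$.

Let $\cO=\C[[t]]$, $\cK=\C((t))$ and $\Gr=G_\cK/G_\cO$. We use Borel--Moore homology with complex coefficients, defined by finite-dimensional approximation as in \cite{BFN}. Localization embeds $H^T_*(\Gr)$ in the group algebra $\cF=\C(\ft)[Y]$, the point $t^\lambda$ going to the basis element $z^\lambda$. For a $T$-stable lattice $U\subset N_\cK$, put
$$
R_U=\{(gG_\cO,v)\in\Gr\times U \mid v\in gN_\cO\},
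$$
and let $E(U)\subset\cF$ be the image of the map
$H^T_*(R_U)\to H^T_*(\Gr\times U)\cong H^T_*(\Gr)$.
For $U=N_\cO$ this map is injective, and it sends the class of the fibre over $t^\lambda$ to
$$
r^\lambda=z^\lambda\prod_{\chi(\lambda)>0}\chi^{\chi(\lambda)}.
$$
By \cite[\S\S4,5]{BFN}, it identifies the convolution algebra $A=A(G,N)$ with the subalgebra $E(N_\cO)^W\subset\cF$, and $E(N_\cO)=\C[\ft]\otimes_\Lambda A$. The Coulomb branch is $X=X(G,N)=\Spec A$. It is a variety over $\ft/W$.

The homomorphism $\rho:\cF\to\C(\ft)$, $z^\lambda\mapsto1$, is the direct image from $\Gr$ to a point. Therefore $\rho(A)=\Lambda$. A character $\zeta$ of $\pi_1(G)$ acts on $\cF$ by $z^\lambda\mapsto\zeta(\lambda)z^\lambda$, preserving every $E(U)$. In particular, a character $\theta$ of $G$ defines a grading $A=\bigoplus A_k$ with $\deg z^\lambda=\theta(\lambda)$. We call the corresponding action of $\C^*$ the {\em $\theta$-circle}.

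We use the following results.

\begin{itemize}
\item[(B1)] The algebra $A$ is a finitely generated normal domain, free over $\Lambda$. It is closed under the bracket
$\{fz^\lambda,gz^\nu\}=(g\,\partial_\nu f-f\,\partial_\lambda g)z^{\lambda+\nu}$,
which is non-degenerate on the smooth locus of $X$. The bracket is homogeneous for the homological grading, in which $\ft^*$ has degree $2$ (\cite[\S5 and Propositions 6.8, 6.12, 6.15]{BFN}).

\item[(B2)] For $\lambda\in Y$ and $f\in\C[\ft]^{W_\lambda}$, the algebra $A$ contains elements
$$
a_{\lambda,f}=\sum_{w\in W/W_\lambda}w\Bigl(\frac{fr^\lambda}{\prod_{\alpha(\lambda)>0}\alpha^{\alpha(\lambda)}}\Bigr)+\cdots,\qquad
b_{\lambda,f}=\sum_{w\in W/W_\lambda}w\Bigl(\frac{fr^\lambda}{\prod_{\alpha(\lambda)>0}\alpha}\Bigr),
$$
where the dots involve only $W$-orbits smaller than that of $\lambda$ in the dominance order. The $a_{\lambda,f}$ span $A$ (\cite[\S6]{BFN}). The element $b_{\lambda,f}$ is $f$ times the class of the part of $R_{N_\cO}$ over the closed orbit $G\,t^\lambda$.

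\item[(B3)] The Coulomb branch of a product of pairs is the product of the Coulomb branches. It does not change if a summand of $N$ is dualized or a trivial summand is added. If a finite central subgroup $K$ acts trivially on $N$, then $X(G,N)$ is the quotient of $X(G/K,N)$ by the character group of $\pi_1(G/K)/\pi_1(G)$ (\cite[\S\S3(vii), 6(viii)]{BFN}). If a central torus $S$ acts trivially, then $X(G,N)$ is a quotient of $X(G/S,N)\times T^*(\C^*)^{\dim S}$ by a free action of a finite group (cf.\ \cite[Lemma 2.3]{We3}).

\item[(B4)] Let $\kappa:\C^*\to GL(N)$ commute with $G$. Put $G'=G\times\C^*$ and $\ft'=\ft\times\C$, and let $m$ be the second projection. Grade $A'=A(G',N)$ by the character $m$. Then $\cX=\Spec A'_0$ is flat over $\ft'/W$. Its fibres $X_c=\{m=c\}$ are the {\em mass deformations}, and $X_0=X(G,N)$ (\cite[\S3(viii),(ix)]{BFN}).

\item[(B5)] Along its fibre over $w\in\ft$, the Poisson variety $X(G,N)$ is \'etale locally isomorphic to $X(G_w,N^w)$ along its fibre over $0$, compatibly with the $\theta$-circles (\cite[proof of Proposition 6.12]{BFN}, \cite[Lemma 2.1]{We3}, followed by translation by $w$). Applying this to $G'$, we get the same description of $X_c$ over $w\in\ft\times\{c\}$, with $G_w$ the centralizer in $G$.

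\item[(B6)] If $G$ is $SL_2$ or $PGL_2$ and its roots are weights of $N$, then $X$ is a singular surface $\xi^2=\delta\eta^2-\delta^k$, $k\geq1$ (\cite[Lemma 6.9]{BFN}).
\end{itemize}

\begin{defn}
A {\em descendant} of $(G,N)$ is a pair obtained by a finite, possibly empty, sequence of the following operations: passing to $(G_w,N^w)$, for some $\kappa$ and some $w\in\ft'$; dividing the group by a central torus which acts trivially.
\end{defn}

\subsection{Poisson points}

A {\em Poisson point} is a point at which all brackets vanish. By (B1), it is singular unless $G=1$. It is fixed by every $\theta$-circle, because $\{\theta,a\}=ka$ for $a\in A_k$. Part (i) of the next lemma, and the computation behind it, can also be found in \cite[Lemmas 2.6, 3.2]{We3}.

\begin{lemma}\label{poisson}
\begin{enumerate}
\item If the singular locus of $X$ lies over $0\in\ft/W$, then it consists of Poisson points.
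\item If some mass deformation $X_c$ has a Poisson point, then so has $X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi$ consist of the roots, the weights of $N$ and a basis of the characters of $G$. Give $z^\lambda$ the filtration degree $\ell(\lambda)=\sum_{\beta\in\Psi}|\beta(\lambda)|$. This filtration is compatible with the product and the bracket. The function $\ell$ increases strictly along the dominance order on dominant coweights, so the symbols of the $a_{\lambda,f}$ span $\gr A$. If $\lambda,\nu$ are dominant and lie in one closed chamber of $\Psi$, then $a_{\lambda,f}a_{\nu,g}=a_{\lambda+\nu,fg}$ in $\gr A$. By Gordan's lemma, $\gr A$ is generated over $\Lambda$ by finitely many $a_{\lambda,f}$ with $\lambda\neq0$. If $h$ is a $W_\lambda$-invariant linear form with $h(\lambda)=1$, then
\begin{equation}\label{square}
\{a_{\lambda,hf},a_{\lambda,f}\}=a_{\lambda,f}^2\quad\text{in }\gr A.
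\end{equation}

The ideal $I$ of the singular locus is Poisson, and so is the radical of $\gr I$. In case (i) this radical contains $\Lambda_+$. A power of $h$ lies in $\Lambda_+\C[\ft]^{W_\lambda}$, so the radical contains $a_{\lambda,hf}$, and by \eqref{square} it contains $a_{\lambda,f}$. Thus $A/I$ is finite-dimensional. The minimal primes of $I$ are Poisson, which proves (i).

For (ii), apply \eqref{square} to $A'_0$ and to the ideal $I$ generated by all brackets. We find that $A'_0/I$ is finite over $\C[\ft']^W$. Since $I$ is a proper homogeneous ideal, the image of its zero set in $\ft'/W$ is a non-empty closed cone. So it contains $0$.
\end{proof}

\begin{lemma}\label{inherit}
If $X_c$ is smooth, then $X(G_w,N^w)$ is smooth for all $w\in\ft\times\{c\}$. If $X(G,N)$ is smooth, then so are all its mass deformations and the Coulomb branches of all descendants.
\end{lemma}

\begin{proof}
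Let $u\in\ft$. For generic $\varepsilon$, the local model of $X(G_w,N^w)$ over $u$ is the local model of $X_c$ over $w+\varepsilon u$. This gives the first claim.

Let $X_0$ be smooth. By the first claim and (B3), $X(Z_G(S)/S,N^S)$ is smooth for every subtorus $S\subset T$. Suppose that some $X_c$ is singular. Choose $w\in\ft\times\{c\}$ such that $X(G_w,N^w)$ is singular over $0$ and $\dim G_w+\dim N^w$ is minimal. Let $S$ be the largest central torus of $G_w$ acting trivially on $N^w$. By minimality, the singular locus of $X(G_w/S,N^w)$ lies over $0$, so it contains a Poisson point. By (B5), a mass deformation of $X(Z_G(S)/S,N^S)$ has a Poisson point. By Lemma~\ref{poisson}(ii), so has $X(Z_G(S)/S,N^S)$, which is smooth of positive dimension. This is a contradiction. The claim on descendants follows.
\end{proof}

\subsection{Finitely many orbits}

Call a pair {\em finite} if $G$ has finitely many orbits in $N$. The next two lemmas are standard; the first is the argument of Richardson and Vinberg.

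\begin{lemma}\label{vinberg}
Let $(G,N)$ be finite, and let $D\subset T\times\C^*$ be a closed subgroup of $G'$. Then $Z_G(D)^0$ has finitely many orbits in $N^D$. In particular, all descendants are finite. If all stabilizers in $(G,N)$ are connected, the same holds for all descendants.
\end{lemma}

\begin{proof}
Every $G$-orbit $O$ is $G'$-stable. The tangent space to $O^D$ at $x$ is $(\fg x)^D=\fg^Dx$, so the components of $O^D$ are orbits of $Z_G(D)^0$. The last claim holds because the fixed subgroup of a torus acting on a connected group is connected.
\end{proof}

We will use the following observation twice. Let $y\in T^*N$ have closed orbit, let $\mu(y)$ be $G$-invariant, and let $S$ be a maximal torus of the reductive group $G_y$. Then
\begin{equation}\label{isotropic}
\fg^Sy\subset T^*(N^S)\ \text{ is isotropic of dimension }\ \dim Z_G(S)-\dim S.
\end{equation}

\begin{lemma}\label{finite}
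The following are equivalent.
\begin{enumerate}
\item The pair $(G,N)$ is finite.
\item $\dim N^S\leq\dim Z_G(S)-\dim S$ for all subtori $S\subset T$.
\item The variety $\mu^{-1}(0)/\!/G$ is a point.
\end{enumerate}
In particular, dualizing a summand preserves finiteness.
\end{lemma}

\begin{proof}
Lemma~\ref{vinberg} gives (i)$\Rightarrow$(ii). Suppose that $y\in\mu^{-1}(0)$ is non-zero and has closed orbit. Then $y$ is orthogonal to $\fg y$. Also $y\notin\fg y$, since a homogeneous invariant of positive degree is non-zero at $y$. Adding $\C y$ to the subspace \eqref{isotropic}, we contradict (ii).

Assume (iii). By the Hilbert--Mumford criterion, each component of $\mu^{-1}(0)$ is the closure of $GZ$, where $Z\subset\mu^{-1}(0)$ lies in the positive weight space of a cocharacter. This weight space is isotropic, and $\fg y$ is orthogonal to $T_yZ$ and to itself. So $\dim\mu^{-1}(0)\leq\dim N$. Since $\mu^{-1}(0)$ is the union of the conormal bundles of all orbits in $N$, there are finitely many orbits.
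\end{proof}

\begin{defn}
A pair is {\em admissible} if every descendant has an open orbit with connected stabilizer.
\end{defn}

An admissible pair satisfies Lemma~\ref{finite}(ii), so it is finite.

\begin{defn}
A closed subgroup $\Gamma\subset T$ is {\em elliptic} if there exists $x\in N^\Gamma$ such that $\Gamma^0$ is a maximal torus of $Z_G(\Gamma)\cap G_x$.
\end{defn}

\begin{lemma}\label{kernel}
Let $\theta$ be a non-trivial character of $G$ whose kernel has finitely many orbits in $N$. Then $\theta$ is non-trivial on $\Gamma^0$ for every elliptic $\Gamma$.
\end{lemma}

\begin{proof}
The orbits of $\ker\theta$ are $G$-stable, so $d\theta:\fg_x\to\C$ is onto. It stays onto after taking $\Gamma$-invariants. Hence $\theta$ is non-trivial on a maximal torus of $Z_G(\Gamma)\cap G_x$.
\end{proof}

\section{Fixed points and stabilizers}\label{fixed}

The two results of this section are the following.

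\begin{theorem}\label{necessary}
If $N^G=0$ and $X(G,N)$ is smooth, then $(G,N)$ is admissible.
\end{theorem}

\begin{theorem}\label{elliptic}
Let $(G,N)$ be a finite pair such that the image of $G$ in $GL(N)$ contains the scalars. If a character $\zeta$ of $\pi_1(G)$ has a fixed point in $X(G,N)$, then there is an elliptic subgroup $\Gamma$ such that $\zeta$ is trivial on all cocharacters of $\Gamma^0$.
\end{theorem}

The first rests on a lower bound for the fixed scheme.

\begin{lemma}\label{arcs}
Let $\theta$ be a character of $G$. Let $\Omega\subset N_\cO$ be the preimage of a non-empty $G$-stable open subset of $N\otimes\cO/t^2$, and assume that $\Omega\cap gN_\cO=\emptyset$ whenever $g\in G_\cK$ and $\val\theta(g)>0$. Then the $\theta$-circle has a fixed point in $X$. If $X$ is smooth, then $\theta$ is a linear combination of the characters of the equations of the prime divisors in $N_\cO\setminus\Omega$.
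\end{lemma}

\begin{proof}
Let $H$ be the local algebra $H^0_G(\Omega)\oplus H^2_G(\Omega)$. A class $a\in A_k$ with $k>0$ is supported over the complement of $\Omega$, so $\rho(a)\in\Lambda=H^*_G(N_\cO)$ restricts to zero in $H$. Therefore the map $A\to H$, given by $\rho$ on $A_0$ and by zero on all other $A_k$, is a ring homomorphism. It defines a morphism from $\Spec H$ to the fixed scheme.

If $X$ is smooth, then the fixed scheme is smooth. The function $\theta\in\Lambda$ is the Hamiltonian of the circle, so $d\theta$ vanishes at the fixed points, and $\theta$ is locally constant on the fixed scheme. Its image in $H$ is thus a scalar lying in $H^2_G(\Omega)$, hence zero. The kernel of $H^2_G(N_\cO)\to H^2_G(\Omega)$ is spanned by the classes of the removed divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{necessary}]
If $N^T\neq0$, then some root $\alpha$ is a weight of $N$. Take $S=(\ker\alpha)^0$. The descendant $(Z_G(S)/S,N^S)$ has singular Coulomb branch by (B6), contrary to Lemma~\ref{inherit}. So $N^T=0$. This property and smoothness pass to descendants, so it suffices to prove that $(G,N)$ itself has an open orbit with connected stabilizer.

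{\em Step 1: $G$ has no non-constant invariant polynomial.} Let $f$ be a homogeneous one. Take for $\kappa$ the scalars. Then $f$ is a semi-invariant of $G'$ whose character is a positive multiple of $m$. By Lemma~\ref{arcs} with $\Omega=\{v\mid f(v(0))\neq0\}$, the $m$-circle has a fixed point in $X'=\Spec A'$.

We show that this is impossible. Since $N^T=0$, no root or weight hyperplane in $\ft'$ equals $\{m=0\}$. Let $w\in\ft'$ lie on at most one of these hyperplanes. Then $G'_w$ has a central cocharacter $\lambda$ which acts trivially on $N^w$ and satisfies $m(\lambda)\neq0$. The element $z^\lambda$ is a unit of $A(G'_w,N^w)$, so by (B5) there is no fixed point over $w$. By flatness, the remaining $w$ have preimage of codimension at least $2$, both in $X'$ and in $\cX$. Off this preimage, $A'_k$ and $A'_{-k}$ define mutually inverse line bundles, for $k$ sufficiently divisible. As $X'$ is normal, $A'_{\pm k}$ are their full modules of sections. But $\cX$ is smooth by Lemma~\ref{inherit}, so the bundles extend to $\cX$. Hence $A'_kA'_{-k}=A'_0$, and there is no fixed point at all.

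{\em Step 2: there is an open orbit.} Otherwise there is a non-constant rational invariant $f_1/f_2$, where $f_1,f_2$ are coprime semi-invariants with the same character $\theta$. By Step 1, $\theta$ is non-trivial. Let $\Omega$ be the set of arcs $v$ such that $f_1$ or $f_2$ is non-zero at $v(0)$. It satisfies the assumption of Lemma~\ref{arcs}, and its complement contains no divisor. This is a contradiction.

{\em Step 3: the stabilizer is connected.} Let $G/H$ be the open orbit. Let $f_1,\dots,f_k$ be the equations of the prime divisors in its complement, with characters $\theta_1,\dots,\theta_k$. These characters are linearly independent, since a relation would give a rational invariant. Put $f=\prod f_i$ and $\theta=\sum\theta_i$. By purity, the connected Galois covering $G/H^0\to G/H$ extends to an \'etale covering of $\{f\neq0\}$. Suppose that $H\neq H^0$. As $N$ is simply connected, the covering is ramified along one of the divisors, say $\{f_1=0\}$.

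Let $\Omega$ be the set of arcs with $\val f_1(v)\leq1$ and $\val f_i(v)=0$ for $i>1$. Suppose that $v\in\Omega$ equals $gv'$, with $v'\in N_\cO$ and $\val\theta(g)>0$. Then $\val f_1(v)=1$ and $\val f(v')=0$. The arc $v'$ lifts to the covering, hence so does the $\cK$-point $v=gv'$. This is impossible, because $v$ is transversal to the branch divisor at a smooth point. So Lemma~\ref{arcs} applies. The divisors in the complement of $\Omega$ are $\{f_i(v(0))=0\}$, $i>1$. Thus $\theta$ is a combination of $\theta_2,\dots,\theta_k$, a contradiction.
\end{proof}

The modules used in the next proof are the classical versions of the morphism spaces in Webster's extended category (\cite{We1}).

\begin{proof}[Proof of Theorem~\ref{elliptic}]
{\em Step 1: a function on $\ft_\R$.} A {\em wall} is a hyperplane $\chi=n$ or $\alpha=n$ in $\ft_\R$, with $n\in\Z$. For $\eta$ off the walls, put
$$
U_\eta=\prod_{n>\chi(\eta)}t^nN_\chi,\qquad E_\eta=A\cdot E(U_\eta)\subset\cF,
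$$
where $N_\chi$ are the weight spaces. The group $Y\rtimes W$ acts $A$-linearly on $\cF$, with $\lambda$ acting as $z^\lambda$. The definition of $E(U)$ gives three properties.
\begin{itemize}
\item[(E1)] An element $w\in Y\rtimes W$ maps $E(U_\eta)$ onto $E(U_{w\eta})$.
\item[(E2)] If $U'\subset U$ and $e$ is the product of the $T$-weights of $U/U'$, then $E(U)\subset E(U')$ and $eE(U')\subset E(U)$. These inclusions come from the Gysin map and the direct image.
\item[(E3)] Let $\tau$ be the reflection in a wall $\alpha=n$. If $U$ is stable under the corresponding affine root $SL_2$, then this group acts on $R_U$. So $E(U)$ is stable under $\alpha^{-1}(1-\tau)$.
\end{itemize}
By (E2), $E_\eta$ lies in $e^{-1}E(N_\cO)$ for some $e\neq0$, so it is finitely generated over $A$. Let $\mathfrak m$ be the ideal of a $\zeta$-fixed point, and let $\varphi(\eta)$ be the trace of $\zeta$ on $E_\eta/\mathfrak mE_\eta$. By (E1),
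\begin{equation}\label{periodic}
\varphi(\eta+\lambda)=\zeta(\lambda)\varphi(\eta),\qquad\lambda\in Y.
\end{equation}
Since the image of $G$ contains the scalars, $U_\eta=N_\cO$ for some $\eta$, and then $\varphi(\eta)=|W|$. Thus $\varphi\neq0$.

{\em Step 2: the germs of $\varphi$.} Fix $s\in\ft_\R$. Put $\hat s=\exp(2\pi is)$, $L=Z_G(\hat s)^0$ and $V=N^{\hat s}$. The walls through $s$ correspond to the roots of $L$ and the weights of $V$. So the germ of $\varphi$ at $s$ is a function on the chambers $C$ of the linear arrangement which these define. Let $B_C\subset L$ be the Borel subgroup, and $V_C\subset V$ the subspace, given by the roots and weights negative on $C$. Let $P_C$ be the direct image of the constant sheaf under $\pi_C:L\times_{B_C}V_C\to V$.

We recall the description of the algebra $\cS=\bigoplus_{C,C'}\Ext^*_L(P_C,P_{C'})$ from \cite[\S2]{We1} (see also \cite{Sa}). It is the equivariant homology of a Steinberg variety and is concentrated in even degrees. It acts faithfully on $\bigoplus_CH_L^*(V,P_C)=\bigoplus_C\C[\ft]$, and it is generated by operators of four kinds:
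\begin{itemize}
\item multiplications by polynomials on one summand;
\item elements $w$ of the Weyl group $W_L$, from the summand $C$ to $wC$;
\item the product of the weights of $V_{C'}/(V_C\cap V_{C'})$, from $C$ to $C'$;
\item divided differences, on summands $C$ such that $V_C$ is stable under the corresponding $SL_2$.
\end{itemize}
Thus $\cS$ is an algebra of matrices over $\C(\ft)\rtimes W_L$. Identify $W_L$ with the group generated by the reflections in the root walls through $s$. By (E1)--(E3), $\cS$ acts on $\bigoplus_CE_C$, where $E_C=E_\eta$ for $\eta\in s+C$ close to $s$. The action commutes with $A$ and with $\zeta$. So the germ of $\varphi$ is a linear combination of dimension vectors of finite-dimensional $\cS$-modules.

By the decomposition theorem, $P_C$ is a sum of shifts of simple equivariant perverse sheaves $I_b$. Let $m_b(C)$ be the total multiplicity of $I_b$. Decomposing the identity of $P_C$ into idempotents, we see that every dimension vector is a linear combination of the functions $m_b$. Since $\cS$ is even, all shifts of a given $I_b$ have the same parity. For $x\in V$ and semisimple $\sigma\in L_x$, let $\varphi_{x,\sigma}(C)$ be the Euler characteristic of $\pi_C^{-1}(x)^\sigma$. The Lefschetz formula gives
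$$
\varphi_{x,\sigma}=\sum_b\pm\operatorname{tr}(\sigma,(I_b)_x)\,m_b,
$$
with signs depending only on $b$. By Lemma~\ref{vinberg}, $L$ has finitely many orbits in $V$. So each $I_b$ is determined by an orbit and an irreducible character of the component group of its stabilizer, and the trace functions of the $I_b$ are linearly independent. We conclude that the germ of $\varphi$ is a linear combination of the $\varphi_{x,\sigma}$.

Suppose that a cocharacter $\nu$ of $L_x$ commutes with $\sigma$. After conjugation in $L$, we have $\nu\in Y$. Put $M=Z_L(\nu)$. The Euler characteristic can be computed on the $\nu$-fixed points. The fixed locus of $\nu$ in $L/B_C$ is the union of the flag varieties $M/(M\cap B_{wC})$, $w\in W_M\backslash W_L$. On such a component, $\pi_C^{-1}(x)$ is given by the condition $g^{-1}x\in V^\nu\cap V_{wC}$. These data involve only roots and weights vanishing on $\nu$. Hence
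\begin{equation}\label{lines}
\begin{gathered}
\varphi_{x,\sigma}\text{ is a sum of functions, each invariant under}\\
\text{translations along some $W_L$-conjugate of $\nu$.}
\end{gathered}
\end{equation}

{\em Step 3: jumps.} A {\em flat} is $\ft_\R$ or a non-empty intersection of walls. A {\em step function} on a flat $P$ is a locally constant function on the complement of the walls not containing $P$. Its jump across a flat $P'\subset P$ of codimension one is a step function on $P'$. Among the non-zero functions obtained from $\varphi$ by taking jumps zero or more times, choose one, $\psi$, whose flat $P$ has minimal dimension. All jumps of $\psi$ vanish, so $\psi$ is constant. Let $S\subset T$ be the subtorus parallel to $P$. By \eqref{periodic}, $\zeta$ is trivial on the cocharacters of $S$.

Apply Step 2 to a generic $s\in P$. Then $S$ is central in $L$ and acts trivially on $V$. The number $\psi(s)\neq0$ depends linearly on the germ of $\varphi$. This linear functional kills every germ which is invariant along a vector $\nu$ not parallel to $P$. Indeed, invariance persists until we jump across the first flat not parallel to $\nu$, and that jump is zero. Choose $(x,\sigma)$ such that $\varphi_{x,\sigma}$ is not killed. By \eqref{lines}, $S$ is a maximal torus of the centralizer of $\sigma$ in $L_x$. Conjugate $\sigma$ into $T$ inside $L$, and let $\Gamma$ be the closed subgroup generated by $S$, $\hat s$ and $\sigma$. Then $\Gamma^0=S$, and $\Gamma$ is elliptic.
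\end{proof}

\section{Admissible pairs and trees}\label{structure}

The goal of this section is the following statement.

\begin{theorem}\label{connected}
In an admissible pair, every elliptic subgroup is connected.
\end{theorem}

\subsection{Full pairs}

Call a pair {\em full} if, for some decomposition of $N$ into irreducibles, the image of $G$ contains all invertible operators which are scalar on each summand. A faithful full pair is determined by the action of the derived group.

Consider a finite tree with a non-zero vector space $V_v$ of dimension $n_v$ at each vertex. Each vertex is {\em ordinary}, {\em symplectic} or {\em skew}, and carries the group $GL(V_v)$, $GSp(V_v)$ or $GL(V_v)\times\C^*$, respectively. The last two kinds are {\em special}. For these, $\delta_v$ denotes the similitude character, respectively the projection to $\C^*$. We require $n_v\geq4$ at special vertices. Vertices with $n_v=1$ are called {\em leaves}, and are required to be ends of the tree. Let $\widehat G$ be the product of the groups at the vertices, and put
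$$
N=\bigoplus_{\text{edges }uv}\Hom(V_u,V_v)\ \oplus\bigoplus_{v\text{ skew}}{\textstyle\bigwedge^2}V_v\otimes\delta_v^{-1}.
$$
Any summand may be replaced by its dual. Assume that $N\neq0$. The kernel of the action is then the diagonal $\C^*$, and $G=\widehat G/\C^*$ gives a faithful full pair. We call it a {\em tree pair}.

An {\em exceptional pair} is a faithful full pair whose derived group is simple and acts as one of
$$
(B_3,8),\ (B_4,16),\ (D_n,2n),\ (D_4,8\oplus8'),\ (D_5,16),\ (D_5,10\oplus16),\ (E_6,27).
$$
Here $n\geq4$, representations are denoted by their dimensions, and $8\not\cong8'$.

\begin{lemma}\label{list}
A faithful full admissible pair is a product of tree pairs and exceptional pairs.
\end{lemma}

\begin{proof}
Let $M\supset T$ be a Levi subgroup. In each irreducible summand of $N$, choose either zero or one eigenspace of the connected centre of $M$. For suitable $\kappa$, the sum of these {\em pieces} is a descendant with group $M$. So it has an open orbit with connected stabilizer.

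Take $M$ of semisimple rank one, and a single piece. It has dimension at most $4$. If it contains a root string of length at least $3$, it is $S^2\C^2$, $S^3\C^2$ or $S^2\C^2\oplus\C$. In the first two cases the generic stabilizer permutes the roots of a binary form, and in the last there is no open orbit. So every summand is a tensor product of minuscule representations, and its pieces are its irreducible $M$-constituents.

The piece $\C^2\otimes\C^2\otimes\C^2$ of $A_1^3$ cannot occur, since the generic stabilizer interchanges the two terms of a tensor of rank two. This excludes $\bigwedge^k\C^n$ for $3\leq k\leq n-3$, the spin representations of $B_n$ for $n\geq5$ and of $D_n$ for $n\geq6$, and the $56$ of $E_7$. It also excludes products of three non-trivial factors. Every remaining minuscule representation, other than the standard ones of $SL$ and $Sp$ and their duals, has a piece $\C^2\otimes\C^2$ of $A_1^2$. So it is not tensored with anything.

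Two copies of an orthogonal representation of dimension at least $2$ have the rational invariant $(x,y)^2/(x,x)(y,y)$. Using Levi subgroups of types $A_3$, $D_4$ and $D_5$ where needed, we see that a simple factor carries at most one exterior square (in dimension at least $4$), at most one $27$, at most one $16$, and no repeated vector or spin representation. The sum of the three $8$-dimensional representations of $D_4$ also has a rational invariant: the square of the triality form divided by the three quadratic forms. So the factors of types $B$, $D$, $E$ give exceptional pairs.

Take the factors of types $A$ and $C$ as vertices, and the tensor products of two standard representations as edges. Regard a standard representation as an edge to a new leaf, and a one-dimensional summand as an edge between two new leaves. There is no cycle: passing to two-dimensional pieces along it, we would get the invariant $\operatorname{tr}^2/\det$ of the composition. The connected components are therefore tree pairs.
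\end{proof}

\subsection{Saturated trees}

Let $f_v$ be the sum of the dimensions of the neighbours of $v$. Call $v$ {\em saturated} if $f_v\geq2n_v$ for ordinary $v$, and if $f_v\geq n_v$ for special $v$.

\begin{lemma}\label{saturated}
If all vertices of a finite tree pair are saturated, then $G$ has a non-trivial character whose kernel has finitely many orbits in $N$.
\end{lemma}

\begin{proof}
Finiteness is preserved by dualizing summands, and by lowering dimensions and deleting vertices (pass to pieces). It is also preserved by contracting an edge whose ends have equal dimensions, one of them ordinary (restrict to the open set where this map is invertible). Four lines in $\C^2$ have a cross-ratio. Hence:
\begin{itemize}
\item[$(*)$] in a finite tree pair without special vertices, no vertex has four neighbours, and at most one has three.
\end{itemize}

If our tree had no special vertex, we would get $\dim N=\frac12\sum n_vf_v\geq\sum n_v^2>\dim G$. So let $v_0$ be special. Its {\em core} is its connected component in the subgraph of vertices of dimension at least $4$. Two skew forms on $\C^4$, taken up to scalars, have a rational invariant. So, by lowering and contracting, $v_0$ is the only special vertex of its core. A skew form $\omega$ on $\C^4$ and two planes with bivectors $p_1,p_2$ have the invariant $\omega(p_1)\omega(p_2)/\omega^2(p_1\wedge p_2)$. So the neighbours of a subtree of the core containing $v_0$ never contain two disjoint groups, each of total dimension at least $2$.

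It follows that the core is a path $v_0,\dots,v_j$, and that one of two cases occurs. Either all its neighbours are leaves, at most three in number; or it has at most one leaf and exactly one further neighbour $u$, which is adjacent to $v_j$ and has dimension $2$ or $3$. Let $n_i$ be the dimension at $v_i$. Put $n_{j+1}=0$ in the first case and $n_{j+1}=n_u$ in the second. Let $l_i$ be the number of leaves at $v_i$, and let $\Delta_i=n_{i+1}-n_i$. Saturation reads
$$
\Delta_0\geq-l_0,\qquad\Delta_i\geq\Delta_{i-1}-l_i.
$$
So $\Delta_j\geq-\sum l_i$. In the first case this contradicts $n_j\geq4$. In the second it forces $\sum l_i=1$, $n_j=4$ and $n_u=3$. Since $f_u\geq6$, the vertex $u$ has another neighbour.

Contract the core to a space $\C^4$ with a non-degenerate skew form, and direct the two remaining edges towards it. Pulling back the form to $V_u\oplus\C$ gives an equivariant surjection onto $\bigwedge^2V_u^*\oplus V_u^*$. As $n_u=3$, we may thus replace the core and its leaf by two leaves at $u$, keeping finiteness. Do this for all cores. By $(*)$, there is only one core, and the tree does not branch beyond $u$. So the original tree is a path $v_0,\dots,v_r$, with only $v_0$ special, together with one leaf attached to some $v_k$.

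Let $\theta$ be $\delta_{v_0}$ divided by the square of the character at this leaf. Its kernel is $G_0\times\prod_{i\geq1}GL(V_{v_i})$, where $G_0$ is $Sp(V_{v_0})$ or $GL(V_{v_0})$. We check Lemma~\ref{finite}(ii) for this group. For a torus $S$, the number $\dim N^S-\dim Z(S)$ is a sum over the pairs $\pm\gamma$ of weights of $S$ in $\bigoplus V_{v_i}$. A non-zero pair gives a quiver of type $A$ with non-zero dimension vector, and contributes at most $-1$. There are at least $\dim S$ such pairs. If $d_i$ are the dimensions of the zero weight spaces and $d_{r+1}=0$, the zero weight contributes
$$
d_k-\tfrac12\Bigl(d_0+\sum_{i=0}^r(d_{i+1}-d_i)^2\Bigr)\leq d_k-\tfrac12\bigl(d_0+|d_k-d_0|+d_k\bigr)\leq0.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{connected}}

The next lemma uses reflections as in Kac's theorem on indecomposable representations of quivers (\cite{Ka}), with Jordan types counted as in \cite{Hu}.

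\begin{lemma}\label{reflect}
An exceptional pair has no finite elliptic subgroup. If a finite tree pair has a finite elliptic subgroup $\Gamma$, then $\Gamma=1$ and $[G,G]$ is simply connected.
\end{lemma}

\begin{proof}
{\em Exceptional pairs.} Let $\Gamma\subset T$ fix $x$. Suppose that $x$ has a non-zero component of weight $\chi$ in a minuscule summand for a simply laced subgroup normalized by $T$. If the component of weight $\chi-\alpha$ is also non-zero, then $\alpha$ is trivial on $\Gamma$. So a unipotent element commuting with $\Gamma$ removes all these components. Pass to the derived group of the Levi subgroup which preserves the line of weight $\chi$, and discard trivial summands. (If $x$ vanishes in this summand, take any $\chi$.) This gives the reductions
\begin{gather*}
(E_6,27)\to(D_5,10),\qquad(D_n,2n)\to(D_{n-1},0),\\
(D_5,10\oplus16)\to(D_4,8\oplus8')\to(A_3,4\oplus4^*)\to(A_2,3^*)\to(A_1,0).
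\end{gather*}
The pairs $(B_4,16)$ and $(B_3,8)$ restrict to $(D_4,8\oplus8')$ and $(A_3,4\oplus4^*)$. In every case, a $Z_G(\Gamma)$-conjugate of $x$ is fixed by a coroot of $T$. So $\Gamma$ cannot be finite and elliptic.

{\em Tree pairs.} For any finite pair and finite $\Gamma\subset T$, put $L=Z_G(\Gamma)^0$. For unipotent $u\in L$, put
$d(u)=\dim N^{\Gamma,u}-\dim Z_L(u)$.
Compute the dimension of $\{(u,x)\mid x\in N^\Gamma,\ ux=x\}$ through its two projections. This gives
\begin{equation}\label{rank}
\max_ud(u)=-\min_{x\in N^\Gamma}\rk L_x.
\end{equation}
So $d\leq0$ always, and $\Gamma$ is elliptic if and only if $d(u)=0$ for some $u$. Fix such a $u$, lift it to a unipotent element of $\widehat G$, and let $\widehat\Gamma\subset\widehat G$ be the preimage of $\Gamma$.

We use induction on $\dim N$. By Lemmas~\ref{kernel} and \ref{saturated}, some vertex $v$ is not saturated. Let $V_*$ be the sum of the spaces at its neighbours. For a character $a$ of $\widehat\Gamma$, let $n_{a,j}$ and $f_{a,j}$ be the numbers of Jordan blocks of $u$ of size at least $j$ in the $a$-eigenspaces of $V_v$ and $V_*$. We will replace $V_v$, with its action of $\widehat\Gamma$ and $u$, by a smaller space, without decreasing $d$. The new pair is again finite, so $d$ cannot increase.

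If $v$ is ordinary, the terms of $d$ which involve $V_v$ are $\sum n_{a,j}(f_{a,j}-n_{a,j})$. We have $n_{a,j}\leq f_{a,j}$, since otherwise the numbers $\min(n_{a,j},f_{a,j})$ would increase $d$. Replace the $n_{a,j}$ by the numbers $f_{a,j}-n_{a,j}$, arranged in non-increasing order for each $a$. By the rearrangement inequality, $d$ does not decrease. The new dimension is $f_v-n_v<n_v$.

If $v$ is special, put $a'=\delta_v/a$. When $a\neq a'$, write $n,n',f,f'$ for $n_{a,j},n_{a',j},f_{a,j},f_{a',j}$. The corresponding terms of $d$, and integer points where they are maximal, are
$$
\begin{array}{lll}
v\text{ symplectic:}&n(f+f'-n),&n=n'=\lfloor\frac{f+f'}2\rfloor;\\[3pt]
v\text{ skew:}&nf+n'f'+nn'-n^2-n'^2,\ &n=\lfloor\frac{2f+f'}3\rfloor,\ n'=\lfloor\frac{f+2f'}3\rfloor.
\end{array}
$$
When $a=a'$, the term is $n_{a,j}f_{a,j}-\frac12\bigl(n_{a,j}^2-(-1)^jn_{a,j}\bigr)$ for both kinds of vertex. For even $j$ it is maximal at $n_{a,j}=f_{a,j}$. For odd $j$ it is maximal at $f_{a,j}$ and at $f_{a,j}-1$, and we choose the one congruent to $f_{a,j+1}$ modulo $2$. All these choices are non-increasing in $j$, and for $a=a'$ they give the Jordan type of a symplectic operator. The new dimension is at most $f_v<n_v$. Since $d$ cannot increase, the old numbers were maximal too. In particular, if $a$ occurs in $V_v$, then $a$ or $a'$ occurs in $V_*$. For ordinary $v$, we saw that $a$ itself occurs in $V_*$.

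The new pair has $d=0$, so by \eqref{rank} its group acts with finite kernel. Hence its non-zero spaces form a connected tree, and a special $v$ still has dimension at least $2$. Therefore it is faithful and full. Cut it at the vertices of dimension $1$, and read a special vertex of dimension $2$ or $3$ as an ordinary one. We get a product of tree pairs, and the image of $\Gamma$ in each factor is elliptic. By induction these images are trivial. So $\widehat\Gamma$ acts at all vertices other than $v$ by a single character $a$, and all similitude characters, including $\delta_v$ if $v$ is special, restrict to $a^2$. By the previous paragraph, $\widehat\Gamma$ acts by $a$ on $V_v$ as well. Thus $\Gamma=1$.

The fundamental group of $[G,G]$ is cyclic of order $e$, the greatest common divisor of all the dimensions, and of $2$ if there is a special vertex. Suppose that $e>1$. The new dimension at $v$ is divisible by $e$: it is $f_v-n_v$ for ordinary $v$, and it is even for special $v$, because $\Gamma=1$. So the new pair, apart from a possible one-dimensional summand $\bigwedge^2\C^2$, is a single tree pair whose derived group is not simply connected. This contradicts the induction hypothesis.
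\end{proof}

\begin{proof}[Proof of Theorem~\ref{connected}]
Suppose that $\Gamma$ is elliptic and disconnected. Passing to $(Z_G(\Gamma^0)/\Gamma^0,N^{\Gamma^0})$, we get an admissible pair with a finite elliptic subgroup $\Gamma\neq1$. Choose such an example with $\dim N$ minimal, and let $x$ be as in the definition of an elliptic subgroup.

Suppose that the pair is not full. Choose $\kappa$ whose image does not lie in the image of $G$. The $Z_G(\Gamma)^0$-orbit of $x$ is $\kappa$-stable by Lemma~\ref{vinberg}. So, after moving $x$ in this orbit, it is killed by some $w\in\ft'$ with $m(w)\neq0$. Then $N^w\neq N$, and $\Gamma$ is elliptic for $(G_w,N^w)$. This contradicts minimality, so the pair is full.

The kernel $K$ of the action is finite, since $K\cap T$ fixes $x$ and commutes with $\Gamma$. Apply Lemmas~\ref{list} and \ref{reflect} to $G/K$. We get $\Gamma\subset K$ and $K\cap[G,G]=1$. So $\Gamma$ is central, the group $G_x^0$ is unipotent, and some character $\theta$ of $G$ is non-trivial on $\Gamma$.

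As $d\theta$ vanishes on $\fg_x$, the fibre $\mu^{-1}(d\theta)$ is non-empty. Let $y$ be a point of it with closed orbit, and let $S$ be a maximal torus of $G_y$. Then $\theta$ is trivial on $S$. By \eqref{isotropic}, $\dim N^S\geq\dim Z_G(S)-\dim S$. By admissibility, the generic stabilizer of $Z_G(S)$ in $N^S$ is therefore equal to $S$. But this stabilizer contains $\Gamma$, on which $\theta$ is non-trivial.
\end{proof}

\section{The smoothness criterion}\label{smooth}

\subsection{Brackets of monopole operators}

The identities in the next proof are classical limits of relations of the kind found in shifted Yangians and shifted twisted Yangians (cf.\ \cite{BFN2}, \cite{SSX}). We verify them directly.

\begin{lemma}\label{yangian}
If the Coulomb branch of a tree pair has a Poisson point, then all vertices are saturated.
\end{lemma}

\begin{proof}
Fix $v$ and put $n=n_v$, $f=f_v$. Regard the weights of the spaces at the vertices as functions on $\ft$, by subtracting $\delta_v/2$ if $v$ is special, and the average weight of one neighbour otherwise. Let $w_1,\dots,w_n$ be the weights of $V_v$, and $m_1,\dots,m_f$ those of its neighbours. By (B3), we may assume that the edges at $v$ have weights $w_i-m_k$, and that the exterior square, if present, has weights $w_i+w_j$. Let $e_i$ be the standard cocharacters of $GL(V_v)$ or $Sp(V_v)$. Put
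$$
P(u)=\prod(u-m_k),\qquad Q(u)=\prod(u-w_i).
$$
We write $\Res$ for the sum of the residues at $u=w_1,\dots,w_n$.

{\em Ordinary vertex.} Put $E_i=P(w_i)z^{e_i}/Q'(w_i)$ and $F_i=z^{-e_i}/Q'(w_i)$. By (B2), $E(a)=\sum w_i^aE_i$ and $F(a)=\sum w_i^aF_i$ lie in $A$ for $a\geq0$. We have $\{E_i,F_j\}=0$ for $i\neq j$, and the diagonal terms give
$$
\{E(a),F(0)\}=-\Res\frac{u^aP(u)}{Q(u)^2}.
$$
If $f<2n$, take $a=2n-1-f$. The bracket is then $-1$.

{\em Skew vertex.} Multiply $E_i$ by $\prod_{j\neq i}(w_i+w_j)$, and put $R(u)=\prod_j(u+w_j)$. Now $\{E_i,F_j\}=-E_iF_j/(w_i+w_j)$ for $i\neq j$. Consider $\{E(a+1),F(0)\}+\{E(a),F(1)\}$. Its term with $i\neq j$ is $-w_i^aE_iF_j$. Its $i$-th diagonal term is
$$
-\frac{d}{du}\Bigl(\frac{2u}{u+w_i}\cdot\frac{u^aP(u)R(u)(u-w_i)^2}{Q(u)^2}\Bigr)\Big|_{u=w_i},
$$
and differentiating the first factor contributes $-w_i^aE_iF_i$. So
$$
\{E(a+1),F(0)\}+\{E(a),F(1)\}+E(a)F(0)=-\Res\frac{u^aP(u)R(u)}{Q(u)^2}.
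$$
If $f<n$, take $a=n-1-f$. The right side is $-1$. The left side vanishes at a Poisson point, since $E(a)=\{\sum w_i,E(a)\}$.

{\em Symplectic vertex.} Index the weights by $i=\pm1,\dots,\pm n/2$, with $w_{-i}=-w_i$ and $e_{-i}=-e_i$. Define $E_i$ and $E(a)$ as for an ordinary vertex. Then $\{E_i,E_j\}=2E_iE_j/(w_i-w_j)$ for $j\neq\pm i$. Consider $\{E(a+1),E(0)\}-\{E(a),E(1)\}$. Each term with $j\neq-i$, including $j=i$, equals $2w_i^aE_iE_j$. The term with $j=-i$ is
$$
-2\,\partial_{e_i}\bigl(w_i^{a+1}E_iE_{-i}\bigr)=2w_i^aE_iE_{-i}+2\operatorname*{res}_{u=w_i}\frac{u^{a+1}P(u)P(-u)}{Q(u)^2}.
$$
Therefore
$$
\{E(a+1),E(0)\}-\{E(a),E(1)\}-2E(a)E(0)=2\Res\frac{u^{a+1}P(u)P(-u)}{Q(u)^2}.
$$
If $f<n$, take $a=2(n-1-f)$. The right side is $\pm2$. The only dominant coweight below $e_1$ is $0$, so $E(a)=\{\sum_{i>0}w_i^2,\,a_{e_1,w_1^a}\}$. Hence the left side vanishes at a Poisson point.
\end{proof}

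\begin{lemma}\label{minimal}
If $(G,N)$ is exceptional, or if a simple factor of $G$ acts trivially on $N$, then $X(G,N)$ has no Poisson point over $0\in\ft/W$.
\end{lemma}

\begin{proof}
Let $\beta$ be the highest root of the simple factor in question, and $\lambda$ its coroot. Put $e=\prod_{\chi(\lambda)>0}\chi^{\chi(\lambda)}$. The algebra $H=\C[\ft]^{W_\lambda}/(\Lambda_+)$ is the cohomology of the flag variety $G\,t^\lambda$.

Assume first that $e\neq0$ in $H/(\beta)$. By Poincar\'e duality, there is $f\in\C[\ft]^{W_\lambda}$ with $\int fe\neq0$ and $\beta f=\sum u_ih_i$, where $u_i\in\Lambda_+$ and $h_i\in\C[\ft]^{W_\lambda}$. The only dominant coweight below $\lambda$ is $0$, and $\beta$ is the only root with $\alpha(\lambda)>1$. So (B2) has two consequences. First, $b_{\lambda,f}=\{q,a_{\lambda,f}\}$, where $q\in\Lambda$ is a quadratic form with $\partial_\lambda q=\beta$. Second,
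$$
c=b_{\lambda,f}-\sum u_i\,a_{\lambda,h_i}
$$
lies in $A\cap\C(\ft)$. Hence $c=\rho(c)\in\Lambda$, and $c(0)=\rho(b_{\lambda,f})(0)=\int fe\neq0$. But $c$ vanishes at any Poisson point over $0$.

It remains to check the assumption. If the factor acts trivially, then $e=1$. In types $B_n$ and $D_n$, write a point of $\ker\beta$ as $(a,-a,y_3,\dots,y_n)$. In $H/(\beta)$, the elementary symmetric functions of the $y_i^2$ are $s_k=(-1)^k(k+1)a^{2k}$. So, with $\pi=y_3\cdots y_n$, this algebra is
$$
\C[a^2]/(a^{2n-2})\quad\text{or}\quad\C[a^2,\pi]/(a^2\pi,\ \pi^2-s_{n-2}),
$$
respectively. In both cases $a^{2n-4}\neq0$. Up to non-zero constants, $e$ is as follows:
$$
\begin{array}{llll}
(D_n,2n):&a^2,\quad&(B_4,16),\ (D_5,16):&s_1^2-4s_2=-8a^4,\\
(B_3,8):&s_1=-2a^2,\quad&(D_4,8\oplus8'):&a^2(s_1+2\pi)=-2a^4,\\
(D_5,10\oplus16):&a^6.
\end{array}
$$
In type $E_6$, the space $\ker\beta$ is the Cartan subalgebra of $SL_6$, with coordinates $y_i$ and power sums $p_k$. The weights of $27$ restrict to $y_i$ (twice) and $-y_i-y_j$. Their power sums of degrees $2$ and $6$ are $6p_2$ and, modulo $p_2$, $10p_3^2-24p_6$. The basic invariants have degrees $2,5,6,8,9,12$, so these two generate all relations in degree $6$. Modulo $p_2$, we have $e=y_1\cdots y_6=(p_3^2-3p_6)/18$, which is not proportional to $10p_3^2-24p_6$.
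\end{proof}

\subsection{Proof of the main theorem}

By (B3) and Lemma~\ref{finite}, Theorem~\ref{intro} follows from the next statement.

\begin{theorem}\label{main}
Assume that $N^G=0$. The following are equivalent.
\begin{enumerate}
\item The Coulomb branch $X(G,N)$ is smooth.
\item The pair $(G,N)$ is admissible.
\item The pair $(G,N)$ is finite, and all stabilizers are connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{necessary} gives (i)$\Rightarrow$(ii), and Lemma~\ref{vinberg} gives (iii)$\Rightarrow$(ii).

Assume (ii). Let $\sigma\in G_x$ be semisimple, and let $S$ be a maximal torus of its centralizer in $G_x$. Since $Z_G(S)$ is connected, we may conjugate $\sigma$ and $S$ into $T$. They generate an elliptic subgroup, which is connected by Theorem~\ref{connected}. So $\sigma\in G_x^0$. Every component of $G_x$ contains a semisimple element, and (iii) follows.

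We prove (ii)$\Rightarrow$(i) by induction on $\dim G+\dim N$. By (B3), we may assume that $G\neq1$ and that no non-trivial central torus acts trivially. For $w\neq0$ in $\ft$, the pair $(G_w,N^w)$ is then smaller. By (B5) and Lemma~\ref{poisson}, every singular point is a Poisson point over $0$. By Lemma~\ref{minimal}, we may assume that the kernel $K$ of the action is finite.

{\em Case 1: the pair is not full.} Choose $\kappa$ whose image is not in the image of $G$, taking the scalars if possible. Then the image of $G'$ contains the scalars. We have $N^w\neq N$ whenever $m(w)\neq0$. By induction, $X_c$ is smooth for $c\neq0$, so the singular locus of $\cX$ lies in $X_0$.

Let $\zeta(\lambda)=2^{m(\lambda)}$. By Theorem~\ref{elliptic} and Lemma~\ref{kernel}, $\zeta$ has no fixed point in $X(G',N)$, so neither has the $m$-circle. Given $p\in X_0$, the closed orbit over $p$ is therefore not a point. So there are $k>0$, $a\in A'_k$ and $b\in A'_{-k}$ with $(ab)(p)\neq0$. Near $p$, the formula
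$$
D=(kab)^{-1}\,b\,\{\,\cdot\,,a\}
$$
defines a derivation on $\cX$ with $D(m)=1$. The singular locus of $\cX$ is stable under $D$ and lies in $\{m=0\}$, so it is empty near $p$. Moreover, $m$ is a submersion at $p$. Thus $X_0$ is smooth at $p$.

{\em Case 2: the pair is full and $K=1$.} By Lemma~\ref{list}, a Poisson point over $0$ gives one for a factor which is an exceptional pair or a tree pair. The first is impossible by Lemma~\ref{minimal}. In the second, all vertices are saturated by Lemma~\ref{yangian}. Let $\theta$ be the character from Lemma~\ref{saturated}. The Poisson point is fixed by $\zeta(\lambda)=2^{\theta(\lambda)}$, contrary to Theorem~\ref{elliptic} and Lemma~\ref{kernel}.

{\em Case 3: the pair is full and $K\neq1$.} The pair $(G/K,N)$ is admissible, and $X(G/K,N)$ is smooth by Case 2. By (B3), it suffices to show that the characters of $\pi_1(G/K)/\pi_1(G)$ act freely on it. Let such a character $\zeta$ have a fixed point, and let $\overline\Gamma\subset T/K$ be given by Theorem~\ref{elliptic}. Its preimage $\Gamma\subset T$ is elliptic, hence connected by Theorem~\ref{connected}. So $\Gamma\to\overline\Gamma$ is an isogeny of tori with kernel $K$, and the cocharacters of $\overline\Gamma$ surject onto $\pi_1(G/K)/\pi_1(G)\cong K$. Therefore $\zeta=1$.
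\end{proof}

Together with (B5) and Lemma~\ref{inherit}, this gives the criterion with masses.

\begin{corollary}\label{masses}
A mass deformation $X_c$ is smooth if and only if, for every $w\in\ft\times\{c\}$, the pair $(G_w,N^w)$ satisfies the two conditions of Theorem~\ref{intro}. \qed
\end{corollary}

Only finitely many distinct pairs $(G_w,N^w)$ occur here.

\section{Appendix. Singular Coulomb branches with trivial Higgs branch}\label{appendix}

The action of $\C^*$ on a line with weight $n>1$ is not faithful, and one might hope to save the first part of Question~\ref{question} by assuming faithfulness. This does not work.

\begin{prop}
Each of the following faithful pairs has a one-point Higgs branch and a singular Coulomb branch.
\begin{enumerate}
\item $SO_n\times\C^*$ acting on $\C^n$, for odd $n\geq3$.
\item $GL_2/(\Z/3)$ acting on binary cubics.
\item $SL_2\times\C^*$ acting on $\C^2\oplus\C^2$, where $\C^*$ has weights $2$ and $-1$.
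\end{enumerate}
\end{prop}

\begin{proof}
There are three, four and five orbits, respectively. The generic stabilizer is $O_{n-1}$ in (i) and $S_3$ in (ii). In (iii), the stabilizer of $(x,x)$, $x\neq0$, has three components. Apply Theorem~\ref{intro}.
\end{proof}

In (iii) the generic stabilizer is trivial. So the connectedness condition in Theorem~\ref{intro} cannot be checked on the open orbit alone.

\begin{remark}
On the other side, $Sp_{2k}$ acting on $\C^{2k}$, $SL_{2k+1}$ acting on $\bigwedge^2\C^{2k+1}$, and $Spin_{10}$ acting on a half-spin representation all have finitely many orbits and connected stabilizers. Their Coulomb branches are smooth.
\end{remark}

\begin{thebibliography}{BFN2}

\bibitem[Be]{Be} G. Bellamy, {\em Coulomb branches have symplectic singularities}, arXiv:2304.09213.

\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg, H. Nakajima, {\em Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. {\bf 22} (2018), 1071--1147.

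\bibitem[BFN2]{BFN2} A. Braverman, M. Finkelberg, H. Nakajima, {\em Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. {\bf 23} (2019).

\bibitem[Hi]{Hi} T. Hikita, {\em An algebro-geometric realization of the cohomology ring of Hilbert scheme of points in the affine plane}, Int. Math. Res. Not. (2017).

\bibitem[HKW]{HKW} J. Hilburn, J. Kamnitzer, A. Weekes, {\em BFN Springer theory}, arXiv:2004.14998.

\bibitem[Hu]{Hu} J. Hua, {\em Counting representations of quivers over finite fields}, J. Algebra {\bf 226} (2000).

\bibitem[Ka]{Ka} V. Kac, {\em Infinite root systems, representations of graphs and invariant theory}, Invent. Math. {\bf 56} (1980).

\bibitem[KV]{KV} D. Kaledin, M. Verbitsky, {\em Partial resolutions of Hilbert type, Dynkin diagrams, and generalized Kummer varieties}, arXiv:math/9812078.

\bibitem[MW]{MW} D. Muthiah, A. Weekes, {\em Symplectic leaves for generalized affine Grassmannian slices}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 56} (2023).

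\bibitem[Na]{Na} H. Nakajima, {\em Questions on provisional Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories}, arXiv:1510.03908.

\bibitem[NT]{NT} H. Nakajima, Y. Takayama, {\em Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$}, Selecta Math. {\bf 23} (2017).

\bibitem[Sa]{Sa} J. Sauter, {\em Generalized quiver Hecke algebras}, arXiv:1306.3892.

\bibitem[SSX]{SSX} Y. Shen, C. Su, R. Xiong, {\em Quivers with involutions and shifted twisted Yangians via Coulomb branches}, arXiv:2510.12118.

\bibitem[We1]{We1} B. Webster, {\em Koszul duality between Higgs and Coulomb categories $\mathcal O$}, arXiv:1611.06541.

\bibitem[We2]{We2} B. Webster, {\em On the geometry of Coulomb branches}, arXiv:2607.15177.

\bibitem[We3]{We3} B. Webster, {\em Symplectic leaves of Coulomb branches}, arXiv:2612.35032.

\bibitem[Zh]{Zh} Z. Zhong, {\em Bifundamental and trifundamental quivers with trivial Higgs branches and nontrivial Coulomb branches}, arXiv:2612.00127.

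\end{thebibliography}

\end{document}
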